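\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The contact process on dynamic regular graphs: critical window and sharp extinction times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on a random $d$-regular graph with $n$ vertices whose edges are switched in pairs. By work of da Silva, Oliveira and Valesin and of Schapira and Valesin, the extinction time is exponential in $n$ above a critical infection rate, and at most logarithmic below it. We determine what happens at and near the critical rate, for every degree $d\ge3$ and every positive switching rate. The transition takes place in a window of width $n^{-1/2}$. Inside the window, the extinction time is of order $\sqrt n$ and converges, after rescaling, to the absorption time of a logistic Feller diffusion started from infinity. Just below the window we prove a Gumbel limit law, and just above it we find the exact exponential rate. For a fixed subcritical rate, we identify the extinction time up to an error of order one.
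\end{abstract}

\section{Introduction}
The contact process on a random regular graph with edge switching was introduced by da Silva, Oliveira and Valesin~\cite{dSOV}. They proved that it survives for an exponentially long time when the infection rate exceeds a threshold $\bar\lambda$. Schapira and Valesin~\cite{SV} proved that below $\bar\lambda$ it dies out in logarithmic time. Both results concern a fixed rate different from $\bar\lambda$. In the present paper we treat the rate $\bar\lambda$ itself, as well as rates that approach it at an arbitrary speed. We also sharpen the subcritical estimate of~\cite{SV}.

\subsection{The critical window on the complete graph}
In the \textbf{contact process} with rate $\lambda$, each infected vertex recovers at rate $1$ and transmits the infection along each of its edges at rate $\lambda$. On a finite graph, the \textbf{extinction time} is the first time at which no vertex is infected. Unless stated otherwise, all vertices are infected initially.

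The passage from fast to slow extinction is well understood on the complete graph with $N$ vertices and rate $(1+\alpha)/N$. It is governed by the parameter $w=\alpha\sqrt N$~\cite{N96}. If $w\to-\infty$, the extinction time has Gumbel fluctuations~\cite{BHL}. If $w\to+\infty$ and $\alpha\to0$, it equals $\alpha^{-1}\exp\{(1+o(1))w^2/2\}$~\cite{F21}. For fixed $w$, with space and time scaled by $\sqrt N$, the number of infected vertices converges~\cite{DL,F21} to the \textbf{logistic Feller diffusion}
\begin{equation}\label{eq_sde}
\mathrm{d}Z_t=(wZ_t-Z_t^2)\dd t+\sqrt{2Z_t}\dd\mathsf B_t ,
\end{equation}
where $\mathsf B$ is a Brownian motion.

We will use the following known facts about~\eqref{eq_sde}; see~\cite{L05,CCLMMS}. The equation is well posed, $0$ is absorbing, and solutions driven by the same Brownian motion are ordered. As the starting point tends to infinity, they increase to a finite continuous process $(Z^\infty_t)_{t>0}$, which solves the equation on $[s,\infty)$ for each $s>0$. Its hitting time of zero, denoted $T_w$, is almost surely positive and finite.

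\subsection{Contact process on the switching random $d$-regular graph}
Fix $d\ge3$ and $\vv>0$, and let $nd$ be even. Give $d$ half-edges to each vertex of $[n]=\{1,\dots,n\}$. Let $\mathcal G_n$ be the set of perfect matchings of these half-edges, viewed as multigraphs. A \textbf{switch} takes two edges and pairs their four half-edges in one of the two other possible ways~\cite{CDG}. In the chain $(G_t)_{t\ge0}$, every switch occurs at rate $\vv/(nd)$. We take $G_0$ uniform on $\mathcal G_n$, so that the chain is stationary. Let $\xi_t$ be the infected set of the contact process on $(G_t)$, and $\tau_n$ its extinction time. Probabilities refer to the graph and the infection jointly.

Locally, this model is described by the \textbf{herds process}~\cite{dSOV}. This is a contact process on a family of $d$-regular trees, in which each edge is cut at rate $\vv$ and both pieces are then completed to $d$-regular trees. Let $\bar\lambda=\bar\lambda(\vv)\in(0,\infty)$ be its threshold for survival.

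\begin{theorem}[\cite{dSOV,SV}]\label{thm_old}
If $\lambda>\bar\lambda$, then $\P(\tau_n>e^{cn})\to1$ for some $c>0$. If $\lambda<\bar\lambda$, then $\P(\tau_n>C\log n)\to0$ for some $C>0$.
\end{theorem}

Let $X_t$ be the number of infected vertices in the herds process started from a single one, and set
\[
\alpha(\lambda):=\lim_{t\to\infty}\frac1t\log\E[X_t].
\]
This is the logarithm of the growth index of~\cite{SV}. The only result that we import from that paper is the identity $\alpha(\bar\lambda)=0$, which is part of~\cite[Lemma 3.3]{SV}. We show in Corollary~\ref{cor_derivative} that $\alpha$ is differentiable, with $\alpha'>0$.

\subsection{Main results}
Our main theorem says that, near $\bar\lambda$, the extinction time behaves like that of a complete graph with $n/\gamma$ vertices, for a suitable constant $\gamma$.

\begin{theorem}\label{thm_main}
There are constants $\gamma,\bar b>0$, depending only on $d$ and $\vv$, with the following property. Let $\lambda=\lambda_n\to\bar\lambda$, and put $\alpha_n:=\alpha(\lambda_n)$ and $w_n:=\alpha_n\sqrt{n/\gamma}$.
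\begin{itemize}
\item[(i)] If $w_n\to-\infty$, then for every $y\in\R$,
\[
\P\big(|\alpha_n|\tau_n-\log(w_n^2)\le y\big)\xrightarrow{n\to\infty}\exp\{-e^{-y}\}.
\]
\item[(ii)] If $w_n\to w\in\R$, then
\[
\sqrt{\gamma/n}\;\tau_n\xrightarrow{n\to\infty}T_w\quad\text{in distribution}.
\]
Moreover, the finite-dimensional distributions of $\big(\bar b\,|\xi_{t\sqrt{n/\gamma}}|/\sqrt{\gamma n}\big)_{t>0}$ converge to those of $Z^\infty$.
\item[(iii)] If $w_n\to+\infty$, then
\[
\frac{\log(\alpha_n\tau_n)}{w_n^2}\xrightarrow{n\to\infty}\frac12\quad\text{in probability}.
\]
\end{itemize}
\end{theorem}

Since $\alpha_n=(\alpha'(\bar\lambda)+o(1))(\lambda_n-\bar\lambda)$, the three cases correspond to $\sqrt n(\lambda_n-\bar\lambda)$ tending to $-\infty$, to a finite limit, and to $+\infty$. In particular, at $\lambda=\bar\lambda$, the ratio $\tau_n/\sqrt n$ converges in distribution to $T_0/\sqrt\gamma$. The constants $\gamma$ and $\bar b$ are defined in Section~\ref{s_switch} in terms of the herds process; we have no closed formula for them.

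Our second result gives the optimal constant in the subcritical part of Theorem~\ref{thm_old}, with a matching lower bound and an error of order one.

\begin{theorem}\label{thm_sub}
For fixed $\lambda\in(0,\bar\lambda)$, the sequence $\tau_n-\dfrac{\log n}{|\alpha(\lambda)|}$ is tight.
\end{theorem}

For a fixed rate $\lambda>\bar\lambda$, we add nothing to Theorem~\ref{thm_old}.

\subsection{Methods of proof and organization of the paper}
The argument of~\cite{SV} couples the infection with the herds process until two herds meet. In the critical window such meetings happen at a rate of order one, and they are responsible for the term $-Z^2$ in~\eqref{eq_sde}. We therefore compare generators instead of trajectories.

In Section~\ref{s_herds} we let the herds process start from any $d$-regular graph, possibly finite. In Section~\ref{s_eigen} we construct an eigenfunction $H$ of its generator, with eigenvalue $\alpha$, and show that $H$ is a sum of almost local terms. This function can be evaluated directly on $(G_t,\xi_t)$. A switch differs from two cuts only in that it glues the pieces back together. In Section~\ref{s_switch} we deduce that the drift of $H(G_t,\xi_t)$ is $\alpha H-\Gamma/n$, up to a small error, where $\Gamma$ is of order $|\xi_t|^2$. Two correctors then allow us to replace $\Gamma$ by $bH^2$, and the infinitesimal variance of $H$ by $\sigma^2H$, for certain constants $b$ and $\sigma^2$. This reduces the problem to one dimension. The theorems are proved in Section~\ref{s_extinction}.

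Several ideas come from earlier work. An eigenfunction of a truncated herds process is used in~\cite{dSOV}. Isolating particles and exploiting submultiplicativity is the route by which~\cite{SV} shows that $\E[X_t]$ is of order $e^{\alpha t}$. We combine these two tools with a Doeblin argument of the kind developed in~\cite{CV,BCG}. Correctors are a classical device in averaging~\cite{PSV}. The division of the proof of (i) into a deterministic stage and a branching stage follows~\cite{BHL}.

\subsection{Related works}
The closest result to Theorem~\ref{thm_main}(ii) that we know of concerns the partner model, a contact process on a dynamic graph of maximal degree one. At the critical value of that model, Foxall~\cite{F16} proved that the extinction time is of order $\sqrt n$, and Basak, Durrett and Foxall~\cite{BDF} obtained a diffusion limit. The partner model is described by finitely many counts and has an explicit critical value. Neither is true of the present model. For the static random regular graph, the analogue of Theorem~\ref{thm_old} is proved in~\cite{LS,MV}. Our proofs use $\vv>0$ in an essential way and do not apply to that case.

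\section{Preliminaries on the herds process}\label{s_herds}
In this section we extend the herds process to graphs with cycles, and bound its mean size. Throughout the paper, $\lambda$ ranges over an arbitrary compact interval $I\subset(0,\infty)$ that has $\bar\lambda$ in its interior. Positive constants $c,C$, and those implicit in $O(\cdot)$, may change from line to line. They depend only on $d,\vv,I$, unless a subscript or the text indicates otherwise.

\subsection{Definition and construction}
A \textbf{graph} is a finite or countable $d$-regular multigraph, not necessarily connected. Loops and pairs of parallel edges count as cycles. The ball $B_r(x)$ is the subgraph induced by the vertices within distance $r$ of $x$. A \textbf{branch} is a rooted tree in which every vertex has $d-1$ children. To \textbf{cut} an edge $e$ of a graph $g$ is to delete $e$ and join each of its two half-edges to the root of a new branch. The resulting graph is denoted $g^e$.

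\begin{definition}
A \textbf{state} is a pair $\omega=(g,A)$, where $g$ is a graph with finitely many cycles and $A$ is a finite set of vertices, called infected. We identify isomorphic states and ignore components that do not meet $A$. We write $X(\omega):=|A|$, and denote by $\bullet$ the $d$-regular tree with one infected vertex.
\end{definition}

There are countably many states. Given $g$, cut every edge, including those created along the way, after an independent exponential time of rate $\vv$. This defines $(g_t)_{t\ge0}$. Independently, place recovery marks on each vertex at rate $1$ and transmission marks on each half-edge at rate $\lambda$. Let $\zeta^A_t$ be the set of vertices reached at time $t$ by infection paths from $A$. Then
\begin{equation}\label{eq_additive}
\zeta_t^A=\bigcup_{x\in A}\zeta_t^x .
\end{equation}
The \textbf{herds process} started from $(g,A)$ is $\omega_t:=(g_t,\zeta^A_t)$. Started from $\bullet$, it is the process of~\cite{dSOV,SV}, with each herd taken up to isomorphism.

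Call an edge \emph{idle} if it is a bridge and one of its sides is a tree with no infected vertex. Cutting an idle edge does not change the state. The number of other edges is finite. It decreases when one of them is cut, does not increase at a recovery, and increases by at most one at an infection. Infections are dominated by the births of a Yule process of rate $d\lambda$. Hence $(\omega_t)$ is a non-explosive Markov chain with finitely many transitions from each state, and $\sup_{s\le t}X(\omega_s)$ has all moments. We write $\cL$ for its generator and $P_t$ for its semigroup.

\begin{definition}
An \textbf{observable} is a real function $F$ of the state that is additive over components and satisfies $\|F\|:=\sup_{X(\omega)>0}|F(\omega)|/X(\omega)<\infty$.
\end{definition}

Components evolve independently, so $P_t$ maps observables to observables. We set $m_t:=P_tX$, and note that $e^{-t}X\le m_t\le e^{d\lambda t}X$. For an observable $F$, conditioning on the first jump gives $\partial_tP_tF=\cL P_tF$. If $\cL F$ is also an observable, Dynkin's formula gives $\partial_tP_tF=P_t\cL F$. Finally, $P_tF(\omega)$ is continuous in $\lambda$, by thinning of the transmission marks and dominated convergence.

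We say that a vertex $x$ of $g$ \textbf{gets isolated} if during $[0,1]$ all its initial edges are cut, it has no recovery mark, and no transmission mark points to or from it. This has probability at least
\[
\rho:=\min_{\lambda\in I}\,(1-e^{-\vv})^de^{-1-2d\lambda}>0.
\]
If $x\in A$ gets isolated, its component in $\omega_1$ is a copy of $\bullet$. As in~\cite[Lemma 3.2]{SV}, it follows that
\begin{equation}\label{eq_doeblin}
P_1F\ge\rho\,F(\bullet)\,X\qquad\text{for every observable }F\ge0.
\end{equation}

\subsection{Comparison with the tree}
The following inequality is known for forests~\cite[Proposition 2.7]{SV}. We need it for all graphs.

\begin{proposition}\label{prop_tree}
For every state $\omega$ and $t\ge0$, we have $m_t(\omega)\le X(\omega)\,m_t(\bullet)$.
\end{proposition}

On a static graph one proves this by lifting the infection to the universal cover; see for instance~\cite{MV}. Here all the lifts of an edge are cut simultaneously, so the lifted process is not a herds process. The next lemma deals with this.

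\begin{lemma}\label{lem_cuts}
Let $(g,A)$ be a state in which $g$ is a forest. Let $g^{\mathcal E}$ be obtained by cutting all the edges of a set $\mathcal E$. Then
\[
m_t(g^{\mathcal E},A)-m_t(g,A)\le\sum_{e\in\mathcal E}\big(m_t(g^e,A)-m_t(g,A)\big).
\]
\end{lemma}
\begin{proof}
We may assume that $g$ is a tree. Removing $\mathcal E$ partitions $A$ into classes $A_1,\dots,A_p$, and $m_t(g^{\mathcal E},A)=\sum_im_t(g,A_i)$. For $z\in\zeta^A_t$, let $A(z):=\{x\in A:z\in\zeta^x_t\}$. By~\eqref{eq_additive}, the left-hand side equals
\[
\E\sum_{z\in\zeta^A_t}\big(|\{i:A_i\cap A(z)\ne\varnothing\}|-1\big).
\]
Applying this identity to single edges shows that the right-hand side equals
\[
\E\sum_{z\in\zeta^A_t}|\{e\in\mathcal E:\ e\text{ lies in the subtree spanned by }A(z)\}|.
\]
Removing $j$ edges from a tree leaves $j+1$ pieces, so the inequality holds for each $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_tree}]
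For forests, the statement follows from~\eqref{eq_additive}. In general, a \emph{lift} of $(g,A)$ is a state $(\tilde g,\tilde A)$, with $\tilde g$ a forest, together with a covering map $\tilde g\to g$ that sends $\tilde A$ bijectively onto $A$. Choose a lift $\tilde\omega_0$ of $\omega$, using universal covers. We maintain a lift $\tilde\omega_s$ of $\omega_s$ as follows.
\begin{itemize}
\item When $x$ recovers, so does its infected lift.
\item When $x$ infects a healthy vertex along a half-edge, the infected lift of $x$ transmits along the corresponding half-edge.
\item When $e$ is cut, all lifts of $e$ are cut, and the covering map is extended to the new branches.
\end{itemize}
Compare the action of these transitions on $m_{t-s}$ with $\cL m_{t-s}(\tilde\omega_s)$. The recovery terms agree. Some transmission terms are missing, and these are non-negative by~\eqref{eq_additive}. The cutting terms are no larger, by Lemma~\ref{lem_cuts}. By the backward equation, $(m_{t-s}(\tilde\omega_s))_{s\le t}$ is thus a non-negative local supermartingale. Hence
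\[
m_t(\omega)=\E[X(\tilde\omega_t)]\le m_t(\tilde\omega_0)\le X(\omega)\,m_t(\bullet).\qedhere
\]
\end{proof}

\section{Analysis of the herds process through an eigenfunction}\label{s_eigen}

\subsection{Definition and properties of the eigenfunction}
We write $\alpha=\alpha(\lambda)$ and $\hP_t:=e^{-\alpha t}P_t$.

\begin{proposition}\label{prop_pf}
There are an observable $H$ and a positive linear functional $\nu$ on observables such that
\[
cX\le H\le CX,\qquad \cL H=\alpha H,\qquad \nu(X)=\nu(H)=1,
\]
and, for every observable $F$ and $t\ge0$,
\begin{equation}\label{eq_pf}
\|\hP_tF-\nu(F)H\|\le Ce^{-ct}\|F\|.
\end{equation}
For fixed $\omega$ and $F$, the quantities $\alpha$, $H(\omega)$ and $\nu(F)$ are continuous in $\lambda$.
\end{proposition}
\begin{proof}
Let $l_t$ and $u_t$ be the infimum and supremum of $P_tF/m_t$ over non-empty states, and let $q_t$ be its value at $\bullet$. By positivity of the semigroup, the intervals $[l_t,u_t]$ decrease with $t$. Proposition~\ref{prop_tree} gives $m_{t+1}=P_1m_t\le e^{d\lambda}m_t(\bullet)X$. Applying~\eqref{eq_doeblin} to $P_tF-l_tm_t$, we get
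\[
P_{t+1}F-l_tm_{t+1}\ge\rho(q_t-l_t)m_t(\bullet)X\ge\rho e^{-d\lambda}(q_t-l_t)m_{t+1}.
\]
The same argument applies to $u_tm_t-P_tF$. Together they give
\[
u_{t+1}-l_{t+1}\le(1-\rho e^{-d\lambda})(u_t-l_t).
\]
So there is a number $\nu(F)$ such that
\begin{equation}\label{eq_ratio}
|P_tF/m_t-\nu(F)|\le Ce^{-ct}\|F\|
\end{equation}
on all non-empty states. The functional $\nu$ is linear and positive, and $\nu(X)=1$.

Take $F=\cL X$, whose norm is at most $1+d\lambda$. Then~\eqref{eq_ratio} reads
\[
\partial_t\log m_t=\nu(\cL X)+O(e^{-ct}).
\]
Thus $\nu(\cL X)=\alpha$, and $e^{-\alpha t}m_t=(1+O(e^{-ct}))H$ for an observable $H$ with $|\log(H/X)|\le C$. Combined with~\eqref{eq_ratio}, this proves~\eqref{eq_pf}. Dominated convergence gives $P_tH=e^{\alpha t}H$, so $\cL H=\alpha H$ and $\nu(H)=1$. Finally, $\alpha$, $H(\omega)$ and $\nu(F)$ are uniform limits on $I$ of continuous functions of $\lambda$.
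\end{proof}

For a vertex $x$, write $D_xF(g,A):=F(g,A\cup\{x\})-F(g,A\setminus\{x\})$.

\begin{lemma}\label{lem_positive}
We have $D_xH\ge c$. Moreover, for disjoint finite sets $A,A'$,
\[
H(g,A)+H(g,A')-H(g,A\cup A')\ge0,
\]
and the left-hand side is at least $c$ if some vertex of $A$ is adjacent to some vertex of $A'$.
\end{lemma}
\begin{proof}
By~\eqref{eq_additive}, $H$ is non-decreasing in the infected set. Use $H=e^{-\alpha}P_1H$, and restrict to the event that $x$ gets isolated. This gives $D_xH\ge e^{-\alpha}\rho H(\bullet)\ge c$.

The second expression equals $\lim_te^{-\alpha t}\E|\zeta_t^A\cap\zeta_t^{A'}|$, so it is non-negative. If $A$ and $A'$ are adjacent, then $\zeta^A_1$ and $\zeta^{A'}_1$ share a vertex with probability at least $c$. The descendants of that vertex belong to both processes, and the lower bound follows from $H\ge cX$.
\end{proof}

\subsection{Locality of the eigenfunction}
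A \emph{marked ball} is a ball of a state, rooted at its center, with its infected vertices marked. For each radius there are finitely many isomorphism types of marked balls.

\begin{definition}
Let $r\ge1$. An observable $F$ is \textbf{$r$-local} if $F(g,A)=\sum_{x\in A}f(g,A,x)$, where the \textbf{summand} $f$ depends only on the type of the marked ball $B_r(x)$. It is \textbf{local} if it is $r$-local for some $r$.

A family of observables is \textbf{quasi-local} if each member can be written as $F=\sum_{r\ge1}F^{[r]}$, where $F^{[r]}$ is $r$-local with summand $f^{[r]}$, and
\[
\sup|f^{[r]}|\le C_p\,e^{-pr}\qquad\text{for all }p>0\text{ and }r\ge1,
\]
with constants $C_p$ common to the whole family.
\end{definition}

We will use the following observation. Consider a sum, over the vertices or half-edges of $g$, of a function of the marked ball of fixed radius around each of them. If this function vanishes on balls that miss $A$, then the sum is local. Indeed, each term can be shared equally among the infected vertices of its ball.

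\begin{proposition}\label{prop_local}
\begin{itemize}
\item[(a)] Fix $q$. The observables $\hP_tF$, where $t\ge0$, $\lambda\in I$ and $F$ is $q$-local with summand bounded by $1$, form a quasi-local family.
\item[(b)] The observables $H$, for $\lambda\in I$, form a quasi-local family. The summands $h^{[r]}$ of $H^{[r]}$ can be chosen continuous in $\lambda$.
\end{itemize}
\end{proposition}

We derive this from the following lemma, whose proof closes the section.

\begin{lemma}\label{lem_local}
Let $F$ be as in Proposition~\ref{prop_local}(a). Suppose that the marked balls $B_r(x)$ in $(g,A)$ and $B_r(x')$ in $(g',A')$ are isomorphic. Then, for all $t\ge0$ and $p>0$,
\[
|D_x\hP_tF(g,A)|\le C_q,\qquad|D_x\hP_tF(g,A)-D_{x'}\hP_tF(g',A')|\le C_{q,p}\,e^{-pr}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_local}]
The bounds of the lemma pass to $H=\lim_t\hP_tX$. Let $\Phi$ be $\hP_tF$ or $H$. Let $A_u$ be obtained by keeping each point of $A$ independently with probability $u$. Differentiating $\E[\Phi(g,A_u)]$ in $u$ gives
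\[
\Phi(g,A)=\sum_{x\in A}\phi(g,A,x),\qquad\phi(g,A,x):=\int_0^1\E[D_x\Phi(g,A_u)]\dd u.
\]
(This is Owen's formula for the Shapley value~\cite{O72}.) By the lemma, $\phi$ is bounded. By the lemma and a coupling of the thinnings, $\phi$ varies by at most $C_{q,p}e^{-pr}$ among triples $(g,A,x)$ with the same marked $r$-ball.

For each type of marked $r$-ball, fix one triple that realizes it, and let $\phi_r$ assign to the type the value of $\phi$ at that triple. The summands $\phi_1$ and $\phi_r-\phi_{r-1}$, $r\ge2$, give the required decomposition. For $\Phi=H$ they are continuous in $\lambda$, by Proposition~\ref{prop_pf}.
\end{proof}

\begin{corollary}\label{cor_derivative}
The function $\alpha$ is differentiable on $(0,\infty)$, and $\alpha'>0$.
\end{corollary}
\begin{proof}
Write $\cL_{\lambda'}=\cL_\lambda+(\lambda'-\lambda)\mathcal I$, where $\mathcal IF$ is the sum of $D_yF$ over the edges from an infected vertex to a healthy vertex $y$. By Proposition~\ref{prop_local}(b), both $H_\lambda$ and $\mathcal IH_\lambda$ are observables that are continuous in $\lambda$ for the norm $\|\cdot\|$.

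If $F$ and $\cL F$ are observables, then $\nu(\cL F)=\alpha\nu(F)$. To see this, multiply $P_{t+1}F-P_tF=\int_t^{t+1}P_s\cL F\dd s$ by $e^{-\alpha t}$ and let $t\to\infty$. Taking $F=H_{\lambda'}$ gives
\[
(\alpha(\lambda')-\alpha(\lambda))\,\nu_\lambda(H_{\lambda'})=(\lambda'-\lambda)\,\nu_\lambda(\mathcal IH_{\lambda'}).
\]
Hence $\alpha'=\nu(\mathcal IH)$. By~\eqref{eq_pf}, \eqref{eq_doeblin} and Lemma~\ref{lem_positive},
\[
e^\alpha\nu(\mathcal IH)=\nu(P_1\mathcal IH)\ge\rho\,\mathcal IH(\bullet)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_local}]
We have $D_xP_tF(g,A)=\E[Y_t]$, where
\[
Y_t:=F\big(g_t,\zeta_t^{A\setminus\{x\}}\cup\zeta^x_t\big)-F\big(g_t,\zeta_t^{A\setminus\{x\}}\big).
\]
Since $|Y_t|\le C_q|\zeta_t^x|$ and $m_t\le Ce^{\alpha t}X$, the first bound follows. For the second, we may then assume that $\ell:=\lfloor(r-2q-1)/4\rfloor\ge1$.

Give each vertex of $g_t$ an \emph{origin} in $g$. A vertex of $g$ is its own origin, and the vertices of a new branch inherit the origin of the vertex to which the branch is attached. Every edge of $g_t$ either is an edge of $g$ or joins two vertices with the same origin.

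Identify the two balls, and couple the two constructions as follows. They use the same cutting times for the edges of $B_r(x)$. They also use the same marks and cutting times for all vertices and new edges with origin in $B_{r-1}(x)$. Everything else is independent. Objects of the second construction carry a prime.

Fix $T>0$. Let $E$ be the event that some self-avoiding path of length $\ell$ in $B_{r-1}(x)$ either has no edge cut by time $T$, or carries transmission marks on its successive edges at increasing times in $[0,T]$. A union bound gives
\begin{equation}\label{eq_bad}
\P(E)\le d^{r+\ell}\Big(e^{-\vv T\ell}+\frac{(\lambda T)^\ell}{\ell!}\Big).
\end{equation}

We claim that $Y_t=Y'_t$ for all $t$ on $E^c$. Consider an infection path whose origins stay in $B_{r-1}(x)$, and whose endpoints have origins at distance at least $2\ell$. Erasing loops from its sequence of origins gives a self-avoiding path with at least $2\ell$ edges. These are crossed at increasing times, each before it is cut. Either the first $\ell$ are crossed by time $T$, or the next $\ell$ are uncut at time $T$. So there is no such infection path on $E^c$.

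It follows that, on $E^c$, the origins of $\zeta^x_t$ lie in $B_{2\ell}(x)$. Now $Y_t$ is determined by the graph and the two infected sets within distance $2q$ of $\zeta^x_t$. The vertices involved have origins in $B_{2\ell+2q}(x)$. On $E^c$, an infection path that ends at one of them has all its origins in $B_{4\ell+2q}(x)\subseteq B_{r-1}(x)$. The two constructions agree there, and the claim follows.

The event $E$ is determined by time $T$. We use the Markov property at time $T$ if $t>T$, and then the Cauchy--Schwarz inequality and the Yule bound, to obtain
\[
e^{-\alpha t}\,\E\big[|\zeta^x_t|\mathbf 1_E\big]\le C_T\,\E\big[|\zeta^x_{t\wedge T}|\mathbf 1_E\big]\le C_T\,\P(E)^{1/2}.
\]
The same holds for the second construction. Therefore $e^{-\alpha t}\E|Y_t-Y'_t|\le C_{q,T}\,\P(E)^{1/2}$. By~\eqref{eq_bad}, this is at most $C_{q,p}e^{-pr}$ once $T$ is chosen large in terms of $p$.
\end{proof}

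\section{The eigenfunction on the switching graph}\label{s_switch}
A pair $(g,A)$ with $g\in\mathcal G_n$ and $A\subseteq[n]$ is a state, so observables can be evaluated on $(G_t,\xi_t)$. Let $L_n$ be the generator of this chain. For a function $F$, let $\Delta F$ be its increment in a jump from the current state, and let
\[
Q_n(F):=\sum_{\text{jumps}}\text{rate}\cdot(\Delta F)^2.
\]
Define $Q(F)$ in the same way for the herds process. At each state, $Q_n^{1/2}$ and $Q^{1/2}$ are seminorms. We record two elementary facts:
\begin{align}
&|L_n(FF')-FL_nF'-F'L_nF|\le Q_n(F)^{1/2}Q_n(F')^{1/2},\label{eq_product}\\
&e^{-F}L_ne^{F}=L_nF+\tfrac12e^{\vartheta}Q_n(F)\quad\text{for some }|\vartheta|\le\max|\Delta F|.\label{eq_exp}
\end{align}

\subsection{Statement of the estimates}
The errors will be measured by a weighted count of cycles,
\[
K(g):=\sum_{\ell\ge1}(2d)^{-\ell}\,|\{\text{cycles of length $\ell$ in }g\}|,\qquad g\in\mathcal G_n.
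\]
The following bound is proved in the appendix.

\begin{lemma}\label{lem_cycles}
For $k\ge1$, let $S:=\inf\{t:K(G_t)>k\}$. Then $\P(S\le t)\le Cn^2(1+t)e^{-k}$.
\end{lemma}

The next two propositions hold for all $n$, all $g\in\mathcal G_n$ and all $A\subseteq[n]$.

\begin{proposition}\label{prop_drift}
We have $|\Delta H|\le C$ and $cX\le Q_n(H)\le CX$. There is a function $\Gamma$ of the state, with $cX^2\le\Gamma\le CX^2$, such that
\[
L_nH=\alpha H-\frac\Gamma n+O\Big(\frac{X(1+K)}n\Big).
\]
\end{proposition}

\begin{proposition}[Correctors]\label{prop_correctors}
There are positive continuous functions $b=b(\lambda)$ and $\sigma^2=\sigma^2(\lambda)$ such that, for each $\delta>0$ and $\lambda\in I$, one can find functions $U,W$ of the state with the following properties. Writing $\eta:=|\alpha|+(X+K)/n$,
\begin{align}
|L_nU+Q_n(H)-\sigma^2H|&\le(\delta+C_\delta\eta)X,\label{eq_U}\\
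|L_nW+\Gamma-bH^2|&\le(\delta+C_\delta\eta)X^2+C_\delta X.\label{eq_W}
\end{align}
Moreover,
\begin{equation}\label{eq_sizes}
\begin{aligned}
|U|&\le C_\delta X,&|\Delta U|&\le C_\delta,&Q_n(U)&\le C_\delta X,\\
|W|&\le C_\delta X^2,\quad&|\Delta W|&\le C_\delta X,\quad&Q_n(W)&\le C_\delta X^3.
\end{aligned}
\end{equation}
\end{proposition}

The constants of Theorem~\ref{thm_main} are
\[
\bar b:=b(\bar\lambda),\qquad\gamma:=\tfrac12\,b(\bar\lambda)\,\sigma^2(\bar\lambda).
\]

\subsection{Switches and cuts: proof of Proposition~\ref{prop_drift}}
A \emph{marked branch} is a branch with a set of marked vertices. For marked branches $\beta,\beta'$ with finitely many marks, let $\beta\oplus\beta'$ be the state obtained by joining their roots and infecting the marked vertices. Write $\varnothing$ for the branch without marks. For an observable $F$, set
\[
J_F(\beta,\beta'):=F(\beta\oplus\varnothing)+F(\varnothing\oplus\beta')-F(\beta\oplus\beta').
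\]
Suppose that $F$ is $r$-local with summand $f$. The contributions of marked vertices at depth $r$ or more cancel. Hence $|J_F|\le C^r\sup|f|$, and $J_F$ does not depend on marks deeper than $2r$. Also, $J_F$ vanishes unless both branches have a mark at depth at most $r$. By erasing deep marks, we extend $J_F$ to branches with infinitely many marks. For quasi-local $F$, we extend it by $J_F:=\sum_rJ_{F^{[r]}}$.

Let $i$ be a half-edge of a state $(g,A)$. The non-backtracking walks that start at the vertex of $i$, and whose first step does not use $i$ as its outgoing half-edge, form a branch. Mark those that end in $A$, and call the result $\beta_i$. Define
\[
\Gamma_F(g,A):=\frac{\vv}{2d}\sum_{i,j}J_F(\beta_i,\beta_j),
\]
where the sum is over all ordered pairs of half-edges.

\begin{lemma}\label{lem_compare}
Let $F$ be $r$-local, with summand bounded by $1$. Then $Q(F)\le C^rX$ on all states. For $g\in\mathcal G_n$ and $A\subseteq[n]$, we have
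\begin{itemize}
\item[(a)] $|\Delta F|\le C^r$, $\;Q_n(F)\le C^rX$ and $|\Gamma_F|\le C^rX^2$;
\item[(b)] $|L_nF-\cL F+\Gamma_F/n|\le C^rX(1+K)/n$;
\item[(c)] $|Q_n(F)-Q(F)|\le C^rX(X+K)/n$.
\end{itemize}
The bound on $Q(F)$, (a) and (b) also hold for the members of a quasi-local family, with $C^r$ replaced by a constant depending on the family.
\end{lemma}
\begin{proof}
In either dynamics, a jump alters at most $C^r$ balls of radius $r$. Jumps that alter $F$ involve a vertex within distance $r$ of $A$, so their total rate is at most $C^rX$. At most $C^rX$ of the branches $\beta_i$ have a mark at depth at most $r$. This proves the bound on $Q(F)$ and (a).

Write $\bar i$ for the half-edge matched to $i$, and $g^i$ for the graph obtained by cutting $\{i,\bar i\}$. Let $g^{ij}$ be obtained by the switch that creates $\{i,j\}$ and $\{\bar i,\bar j\}$, with $g^{ij}:=g$ if $j\in\{i,\bar i\}$. We omit $A$ from the notation. Each switch corresponds to four ordered pairs $(i,j)$, and there are $nd$ half-edges. The recovery and transmission terms of the two generators coincide. Therefore
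\begin{align}
L_nF-\cL F&=\frac{\vv}{4nd}\sum_{i,j}\big(\nabla_{ij}-\nabla_i-\nabla_j\big),\label{eq_Ldiff}\\
Q_n(F)-Q(F)&=\frac{\vv}{4nd}\sum_{i,j}\big(\nabla_{ij}^2-\nabla_i^2-\nabla_j^2\big),\label{eq_Qdiff}
\end{align}
where $\nabla_i:=F(g^i)-F(g)$ and $\nabla_{ij}:=F(g^{ij})-F(g)$.

Let $R:=4r+4$, and let $B(i)$ be the ball of radius $R$ around the vertex of $i$. Call $i,j$ \emph{distant} if their vertices are at distance more than $2R+1$. We check that
\begin{equation}\label{eq_pair}
\nabla_{ij}-\nabla_i-\nabla_j=-J_F(\beta_i,\beta_j)-J_F(\beta_{\bar i},\beta_{\bar j})
\end{equation}
in each of the following cases.
\begin{enumerate}
\item \emph{Neither $B(i)$ nor $B(j)$ meets $A$.} All five terms vanish.
\item \emph{The pair is distant, and one ball, say $B(j)$, is a tree that misses $A$.} Seen from the $r$-balls of infected vertices, the two sides of $\{j,\bar j\}$ cannot be distinguished from new branches. So $\nabla_{ij}=\nabla_i$, whether or not $B(i)$ has cycles. The other three terms vanish.
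\item \emph{The pair is distant, and both balls are trees that meet $A$.} The left-hand side is $F(g^{ij})-F(g^i)-F(g^j)+F(g)$. Only infected vertices at depth less than $r$ in one of the four branches contribute to it. If $x$ is such a vertex of $\beta_i$, its $r$-ball is the same in $g^j$ and in $g$. In $g^{ij}$ and $g^i$, it is the same as in $\beta_i\oplus\beta_j$ and $\beta_i\oplus\varnothing$, respectively. The other three branches are symmetric, and summing over $x$ gives~\eqref{eq_pair}.
\end{enumerate}

For every remaining pair, one of the two balls meets $A$, and either the pair is not distant or the other ball is not a tree. A ball of radius $R$ that is not a tree contains a cycle of length at most $2R+1$, so there are at most $C^rK$ such balls. Hence at most $C^rX(1+K)$ pairs remain, and for each of them both sides of~\eqref{eq_pair} are bounded by $C^r$. Inserting~\eqref{eq_pair} into~\eqref{eq_Ldiff} proves (b).

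The summand in~\eqref{eq_Qdiff} vanishes in cases 1 and 2, and case 3 covers at most $C^rX^2$ pairs. This proves (c). The last assertion follows by summing over $r$, using the seminorm property for $Q$ and $Q_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_drift}]
Take $\Gamma:=\Gamma_H$. Everything except the two lower bounds follows from Lemma~\ref{lem_compare}, Proposition~\ref{prop_local}(b) and $\cL H=\alpha H$. By Lemma~\ref{lem_positive}, recoveries alone give $Q_n(H)\ge cX$. The same lemma gives
\begin{equation}\label{eq_Jlower}
J_H(\beta,\beta')\ge c\cdot\mathbf 1\{\text{both roots are marked}\}
\end{equation}
when there are finitely many marks. This extends to all marked branches, because $J_H$ is the limit of its values on truncations. Exactly $dX$ of the $\beta_i$ have a marked root, so $\Gamma\ge cX^2$.
\end{proof}

\subsection{Construction of correctors: proof of Proposition~\ref{prop_correctors}}
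Put $H^{\le r}:=\sum_{q\le r}H^{[q]}$. By Lemma~\ref{lem_compare} and the seminorm property, there is a sequence $\delta_r\to0$, independent of $n$ and $\lambda$, such that
\begin{equation}\label{eq_truncate}
\begin{gathered}
\|Q(H)-Q(H^{\le r})\|\le\delta_r,\qquad|Q_n(H)-Q_n(H^{\le r})|\le\delta_rX,\\
|\Gamma-\Gamma_{H^{\le r}}|\le\delta_rX^2.
\end{gathered}
\end{equation}

\emph{The constant $\sigma^2$.} Define $\sigma^2:=\nu(Q(H))$. It is positive, since $Q(H)\ge cX$ by Lemma~\ref{lem_positive}. The observable $Q(H^{\le r})$ is local, with a summand that is continuous in $\lambda$. So $\nu(Q(H^{\le r}))$ is continuous in $\lambda$, and by~\eqref{eq_truncate} so is $\sigma^2$.

\emph{The constant $b$.} Let $\mathcal B_r$ be the finite set of types of marked branches that have at least one mark and none deeper than $2r$. For $\beta\in\mathcal B_r$, let $N^r_\beta$ count the half-edges $i$ for which $\beta_i$ has type $\beta$ once marks deeper than $2r$ are erased. These observables are local, and their sum is at most $C^rX$. With $j_r:=\frac{\vv}{2d}J_{H^{\le r}}$, we have
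\[
\Gamma_{H^{\le r}}=\sum_{\beta,\beta'\in\mathcal B_r}j_r(\beta,\beta')N^r_\beta N^r_{\beta'}.
\]
We define
\[
b_r:=\sum_{\beta,\beta'\in\mathcal B_r}j_r(\beta,\beta')\,\nu(N^r_\beta)\,\nu(N^r_{\beta'}).
\]
Each $N^{r-1}_\beta$ is a sum of counts $N^r_{\beta'}$, and $\nu$ is linear. Hence $|b_r-b_{r-1}|\le C^r\sup|h^{[r]}|$, and $b_r$ converges uniformly on $I$ to a continuous function $b$.

Replacing $J_{H^{\le r}}$ by $J_H$ changes $b_r$ by at most $C^r\sum_{q>r}C^q\sup|h^{[q]}|$, which tends to zero. The sum of $\nu(N^r_\beta)$ over the types with a marked root is $\nu(dX)=d$. Thus~\eqref{eq_Jlower} gives $b\ge c$.

\emph{The correctors.} For $r$ and $T$ to be chosen, set
\[
U:=\int_0^T\hP_tQ(H^{\le r})\dd t,\qquad W:=\sum_{\beta,\beta'\in\mathcal B_r}j_r(\beta,\beta')\int_0^T(\hP_tN^r_\beta)(\hP_tN^r_{\beta'})\dd t.
\]
The bounds~\eqref{eq_sizes}, with constants depending on $r$ and $T$, follow from Proposition~\ref{prop_local}(a) and Lemma~\ref{lem_compare}(a). For a local observable $F$, Lemma~\ref{lem_compare}(a,b) and the backward equation give, uniformly in $t$,
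\begin{equation}\label{eq_flow}
L_n\hP_tF=\partial_t\hP_tF+O_F(\eta X).
\end{equation}
By~\eqref{eq_product}, for local $F$ and $F'$,
\[
L_n\big(\hP_tF\cdot\hP_tF'\big)=\partial_t\big(\hP_tF\cdot\hP_tF'\big)+O_{F,F'}(\eta X^2+X).
\]
The implicit constants depend only on the radii and on bounds for the summands. We integrate over $[0,T]$ and apply~\eqref{eq_pf} at time $T$:
\begin{align*}
L_nU&=\nu(Q(H^{\le r}))H-Q(H^{\le r})+O_r(e^{-cT}X)+O_{r,T}(\eta X),\\
L_nW&=b_rH^2-\Gamma_{H^{\le r}}+O_r(e^{-cT}X^2)+O_{r,T}(\eta X^2+X).
\end{align*}
Given $\delta$, choose $r$ large and then $T$ large. Then~\eqref{eq_truncate} and Lemma~\ref{lem_compare}(c) yield~\eqref{eq_U} and~\eqref{eq_W}.\qed

\section{Extinction time on the switching graph}\label{s_extinction}
We now prove the main results. Section~\ref{ss_first} gives bounds that need no correctors, and proves Theorem~\ref{thm_sub}. The next three subsections prove parts (ii), (i) and (iii) of Theorem~\ref{thm_main}, in that order.

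We write $H_t:=H(G_t,\xi_t)$. The quantities $H,\alpha,b,\sigma^2$ are always taken at the infection rate of the process under consideration. The stopping time $S$ is that of Lemma~\ref{lem_cycles}. Except in Section~\ref{ss_super}, we apply it with $k=n^{1/4}$, so that $\P(S\le n)\to0$.

For lower bounds we will start from a smaller infected set. As vertices are added to $A$ one at a time, $H(G_0,A)$ increases from $0$ to at least $cn$ in bounded steps. So for any $0\le h\le cn$ we can choose $\xi_0$, as a function of $G_0$, with $H_0=h+O(1)$. In the graphical construction, this can only decrease $H_t$ and $\tau_n$.

\subsection{First bounds and proof of Theorem~\ref{thm_sub}}\label{ss_first}
Let $k\ge1$. By Proposition~\ref{prop_drift}, there is a constant $C_1$ such that, with $a:=\alpha+C_1k/n$,
\begin{equation}\label{eq_rough}
\alpha H-CH(H+k)/n\le L_nH\le aH-cH^2/n\qquad\text{on }\{K\le k\}.
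\end{equation}
Set $\Lambda(t):=a/(1-e^{-at})$, read as $1/t$ if $a=0$. Note that $\Lambda(t)\le a^++1/t$.

\begin{lemma}\label{lem_rough}
From any deterministic initial state with $K\le k$, and for all $t>0$,
\begin{equation}\label{eq_mean}
\E[H_t;\,t<S]\le\min\{H_0e^{at},\;Cn\Lambda(t)\}.
\end{equation}
If $a$ is at most a sufficiently small positive constant, then also
\begin{equation}\label{eq_die}
\P(\tau_n\wedge S\le t+1)\ge\exp\{-CH_0\Lambda(t)\}.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq_rough} and Jensen's inequality, $f(t):=\E[H_t;\,t<S]$ satisfies $f'\le af-cf^2/n$. This implies~\eqref{eq_mean}.

The infection dies within one unit of time if, during that time, every infected vertex has a recovery mark and no transmission mark. This has probability at least $e^{-C_2H}$, for a constant $C_2$. By~\eqref{eq_exp} and Proposition~\ref{prop_drift}, there is $c_2>0$ such that, for $0\le u\le C_2$,
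\[
L_ne^{-uH}\ge(-au+c_2u^2)He^{-uH}\qquad\text{on }\{K\le k\}.
\]
Suppose that $a\le c_2C_2$, and let $u$ solve $u'=-au+c_2u^2$ on $[0,t]$ with $u(t)=C_2$. Then $0<u\le C_2$ and $u(0)\le\Lambda(t)/c_2$. The process $\exp\{-u(s)H_s\}$, stopped at $S$, is a submartingale. Hence
\[
e^{-u(0)H_0}\le\P(S\le t)+\E[e^{-C_2H_t};\,t<S]\le\P(\tau_n\wedge S\le t+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sub}]
In this proof constants may depend on $\lambda$. We have $\alpha<0$, by Corollary~\ref{cor_derivative}. Fix $y>0$. For $t=(\log n+y)/|\alpha|$, the bound~\eqref{eq_mean} gives
\[
\P(\tau_n>t)\le Cne^{at}+\P(S\le t)\le Ce^{-y}+o(1).
\]

For the lower bound, let $T=(\log n-y)/|\alpha|$ with $y$ large, and start with $H_0=e^{-y/2}n+O(1)$. Let $u$ solve $u'=|\alpha|u+C_3u^2$ on $[0,T]$ with $u(T)=1$. Then $u\le1$ and $u(0)\ge ce^{\alpha T}=ce^y/n$. If the constant $C_3$ is large enough, \eqref{eq_exp} and~\eqref{eq_rough} give, on $\{K\le k\}$,
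\[
(\partial_t+L_n)e^{-uH}\le C\,uHe^{-uH}\,\frac{H+k}n\le C\,\frac{H+k}n.
\]
We integrate up to $T\wedge S$ and use~\eqref{eq_mean}:
\[
\P(\tau_n\le T<S)\le\E\big[e^{-u(T\wedge S)H_{T\wedge S}}\big]\le\exp\{-ce^{y/2}\}+Ce^{-y/2}+o(1).
\]
Letting $n\to\infty$ and then $y\to\infty$ in the two bounds proves tightness.
\end{proof}

\subsection{Diffusion approximation and proof of Theorem~\ref{thm_main}(ii)}
We treat cases (i) and (ii) of the theorem together. In case (ii), let $\eps:=\sqrt{\gamma/n}$ and $\varsigma:=1$. In case (i), let $\eps:=|\alpha_n|$, $w:=-1$ and $\varsigma:=0$. In both cases,
\[
\eps\to0,\qquad n\eps^2\ge c,\qquad\alpha/\eps\to w,\qquad a/\eps\to w,\qquad\frac{b\sigma^2}{n\eps^2}\to2\varsigma.
\]
We compare the process $Z^n_t:=\frac b{n\eps}H_{t/\eps}$ with the solution of
\begin{equation}\label{eq_sde2}
\mathrm{d}Z_t=(wZ_t-Z_t^2)\dd t+\sqrt{2\varsigma Z_t}\dd\mathsf B_t.
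\end{equation}
In case (i), the solution started from infinity is $Z^\infty_t=1/(e^t-1)$.

\begin{proposition}\label{prop_diffusion}
\begin{itemize}
\item[(a)] Let $G_0$ be uniform, and let $\xi_0$ be a random set, possibly dependent on $G_0$. If $Z^n_0$ converges in distribution, then $Z^n$ converges in distribution, in the Skorokhod space, to the solution of~\eqref{eq_sde2} with the limiting initial law.
\item[(b)] If $\xi_0=[n]$, then $(Z^n_t)_{t\ge s}$ converges in distribution to $(Z^\infty_t)_{t\ge s}$ for every $s>0$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The jumps of $Z^n$ tend to zero uniformly, and~\eqref{eq_sde2} is well posed (extend its coefficients by zero to the negative half-line). By the diffusion approximation theorem~\cite[Theorem 7.4.1]{EK}, it then suffices to prove the following. For all $t_0$ and $M$, the differences
\begin{equation}\label{eq_characteristics}
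\begin{gathered}
\frac b{n\eps}\int_0^{t/\eps}L_nH\dd s-\int_0^t\big(wZ^n_s-(Z^n_s)^2\big)\dd s,\\
\frac{b^2}{n^2\eps^2}\int_0^{t/\eps}Q_n(H)\dd s-\int_0^t2\varsigma Z^n_s\dd s
\end{gathered}
\end{equation}
tend to zero in probability, uniformly over $t\le t_0$ up to the first time $Z^n$ exceeds $M$. We may also stop at $S$. Constants may depend on $t_0$ and $M$.

At the times considered, $X=O(n\eps)$, $K=o(n\eps)$ and $\eta=o(1)$. Fix $\delta>0$. For large $n$, Propositions~\ref{prop_drift} and~\ref{prop_correctors} give
\begin{align*}
L_nH&=\alpha H-\frac{bH^2}n+\frac{L_nW}n+O(\delta n\eps^2),\\
Q_n(H)&=\sigma^2H-L_nU+O(\delta n\eps).
\end{align*}
The integral of $L_nW$ is an increment of $W$ minus a martingale with bracket $\int Q_n(W)\dd s$, and similarly for $U$. By~\eqref{eq_sizes} and Doob's inequality, uniformly over the times considered,
\begin{align*}
\int_0^{t/\eps}L_nW\dd s&=O_\P(n^2\eps^2+n^{3/2}\eps)=o_\P(n^2\eps),\\
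\int_0^{t/\eps}L_nU\dd s&=O_\P(n\eps+n^{1/2})=o_\P(n^2\eps^2).
\end{align*}
So both differences in~\eqref{eq_characteristics} are $O(\delta)+o_\P(1)$. Since $\delta$ is arbitrary, (a) follows.

(b) By~\eqref{eq_mean}, the sequence $(Z^n_r)_n$ is tight for each $r>0$. Let $\pi$ be a subsequential limit of the laws of $Z^n_s$, and let $0<r<s$. Pass to a further subsequence along which $Z^n_r$ converges. As $G_{r/\eps}$ is uniform, (a) applies from time $r$. It shows that $\pi$ is stochastically smaller than the law of $Z^\infty_{s-r}$.

On the other hand, for any $z>0$ we may start from a smaller set with $Z^n_0\to z$. Then (a) shows that $\pi$ is stochastically larger than the law at time $s$ of the solution started from $z$. Letting $r\to0$ and $z\to\infty$, we find that $\pi$ is the law of $Z^\infty_s$. We conclude by applying (a) from time $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(ii)]
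Fix $t>0$. Since $\{0\}$ is closed,
\[
\limsup_n\P(\eps\tau_n\le t)=\limsup_n\P(Z^n_t=0)\le\P(Z^\infty_t=0)=\P(T_w\le t).
\]
For $r>0$ we have $\Lambda(r/\eps)\le C_{r,w}\,\eps$, and $\eps H_{t/\eps}=\gamma Z^n_t/b$. The Markov property at time $t/\eps$ and~\eqref{eq_die} give
\[
\liminf_n\P(\eps\tau_n\le t+2r)\ge\E\big[\exp\{-C_{r,w}Z^\infty_t\}\big]\ge\P(T_w\le t).
\]
Hence $\eps\tau_n$ converges in distribution to $T_w$.

For the second assertion, it suffices to show that $|\xi_{t_1}|-H_{t_1}=o_\P(\sqrt n)$, where $t_1:=t/\eps$. Fix $T$, and consider the process
\[
(\hP_{t_1-s}X-H)(G_s,\xi_s),\qquad t_1-T\le s\le t_1.
\]
Its final value is $|\xi_{t_1}|-H_{t_1}$. Its initial value is $O(e^{-cT}X)$, by~\eqref{eq_pf}. Its drift is $O(\eta X)$, by~\eqref{eq_flow} and Proposition~\ref{prop_drift}. Its bracket grows at rate $O(X)$, by Lemma~\ref{lem_compare}(a). By Proposition~\ref{prop_diffusion}(b), the supremum of $X$ over the time interval $[t_1/2,t_1]$ is $O_\P(\sqrt n)$. Therefore
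\[
\big||\xi_{t_1}|-H_{t_1}\big|\le Ce^{-cT}\sup_{t_1/2\le s\le t_1}|\xi_s|+o_\P(\sqrt n).
\]
Since $T$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Below the window: proof of Theorem~\ref{thm_main}(i)}
Here $\eps=-\alpha_n$. Let $T(y):=(\log(w_n^2)+y)/\eps$, which is $O(\sqrt n\log n)$ for fixed $y$. We need the following limit.

\begin{lemma}\label{lem_laplace}
For all $y\in\R$ and $\theta>0$,
\[
\E\big[\exp\{-\theta\eps H_{T(y)}\}\big]\xrightarrow{n\to\infty}\exp\{-p_\theta e^{-y}\},\qquad p_\theta:=\Big(1+\frac2{\theta\sigma^2(\bar\lambda)}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main}(i)]
Fix $r>0$. For large $n$ we have $a<0$, so $\Lambda(r/\eps)\le\eps/r$. If $\theta\ge C/r$, the Markov property and~\eqref{eq_die} give the second inequality in
\[
\P(\tau_n\le T(y))\le\E\big[\exp\{-\theta\eps H_{T(y)}\}\big]\le\P(\tau_n\le T(y+2r))+o(1).
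\]
We apply Lemma~\ref{lem_laplace}, and let $\theta\to\infty$ and then $r\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_laplace}]
Write $T=T(y)$, and fix $\delta>0$ and $s\ge1$. For $t\le T$, define
\[
u(t):=\frac{\eps}{(1/\theta+\sigma^2/2)e^{\eps(T-t)}-\sigma^2/2}.
\]
This function satisfies
\[
u'=\eps u+\tfrac12\sigma^2u^2,\qquad u(T)=\theta\eps,\qquad u(t)\le\theta\eps e^{-\eps(T-t)}.
\]
By Proposition~\ref{prop_diffusion}(b), $bH_{s/\eps}/(n\eps)\to1/(e^s-1)$ in probability. Since $e^{\eps T}=e^yn\eps^2/\gamma$, it follows that
\begin{equation}\label{eq_start}
u(s/\eps)H_{s/\eps}\longrightarrow\frac{p_\theta e^{-y}}{1-e^{-s}}\qquad\text{in probability}.
\end{equation}

Let $\Phi:=uH-\frac12u^2U$, with $U$ from Proposition~\ref{prop_correctors}. By~\eqref{eq_sizes}, as $n\to\infty$, uniformly in $t$ and in the state,
\begin{gather*}
\Phi=(1+o(1))uH,\qquad\partial_t\Phi=u'H+o(u^2H),\\
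\Delta\Phi=o(1),\qquad Q_n(\Phi)=u^2Q_n(H)+o(u^2H).
\end{gather*}
In particular, $e^{-\Phi}-e^{-uH}\to0$ uniformly, and $uHe^{-\Phi}\le1$ for large $n$. On $\{K\le k\}$, we use~\eqref{eq_exp}, and then~\eqref{eq_rough}, \eqref{eq_U} and the equation for $u$. For large $n$ this gives
\begin{align*}
e^\Phi(\partial_t+L_n)e^{-\Phi}&=-u'H-uL_nH+\tfrac12u^2\big(L_nU+Q_n(H)\big)+o(u^2H)\\
&=O\Big(\delta u^2H+uH\,\frac{H+k}n\Big).
\end{align*}
Hence $|(\partial_t+L_n)e^{-\Phi}|\le C(\delta u+(H+k)/n)$.

We integrate this bound from $s/\eps$ to $T$, stopping at $S$. We have $\int_0^Tu\dd t\le\theta$ and $kT/n\to0$. Since $a\le-\eps/2$ for large $n$, \eqref{eq_mean} gives
\[
\frac1n\int_{s/\eps}^\infty\E[H_t;\,t<S]\dd t\le C\int_{s/\eps}^\infty\Lambda(t)\dd t\le Ce^{-s/2}.
\]
As $\P(S\le T)\to0$, we conclude that
\[
\Big|\E\big[e^{-\theta\eps H_T}\big]-\E\big[e^{-u(s/\eps)H_{s/\eps}}\big]\Big|\le C\delta\theta+Ce^{-s/2}+o(1).
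\]
Now use~\eqref{eq_start}, and let $\delta\to0$ and $s\to\infty$.
\end{proof}

\subsection{Above the window: proof of Theorem~\ref{thm_main}(iii)}\label{ss_super}
We write $w=w_n\to\infty$, and recall that $\alpha=\alpha_n\to0$. We now take $k:=n\alpha^{3/2}$. Then $k=o(\alpha n)$, so $a\sim\alpha$. Also $w^2=o(k)$, and $k\ge n^{1/4}$ for large $n$. Lemma~\ref{lem_cycles} therefore gives
\begin{equation}\label{eq_Slong}
\P\big(S\le\alpha^{-1}e^{w^2}\big)\longrightarrow0.
\end{equation}

Put $h:=\alpha n/b$ and $z:=H/h$, so that the equilibrium level is $z=1$. By~\eqref{eq_mean}, we can fix a constant $M\ge2$ such that, from any state with $K\le k$ and for large $n$,
\begin{equation}\label{eq_M}
\P(H_{1/\alpha}>Mh,\;S>1/\alpha)\le\tfrac12.
\end{equation}
Given $\delta>0$, $\kappa\in[\frac12,1]$ and $\theta\in[1,2]$, take $U,W$ from Proposition~\ref{prop_correctors}, let $\mu:=\kappa b/\sigma^2$, and define
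\[
Y:=H-\frac Wn,\qquad V:=\frac{Y-\theta h}n,\qquad\Psi:=\mu nV^2+2\mu^2V^2U.
\]

\begin{lemma}\label{lem_psi}
Uniformly on $\{z\le5M\}$,
\begin{equation}\label{eq_psi_value}
Y=(1+o(1))H,\qquad\Psi=\tfrac12\kappa w^2\big((z-\theta)^2+o(1)\big).
\end{equation}
On $\{z\le5M,\;K\le k\}$, for large $n$ and with implicit constants independent of $\delta$,
\begin{align}
L_nY&=\alpha H\big(1-z+O(\delta)\big),\label{eq_Y}\\
e^{-\Psi}L_ne^\Psi&=\frac{2\kappa\alpha^2H}{\sigma^2}\Big((z-\theta)\big(1-z+\kappa(z-\theta)\big)+O(\delta)\Big).\label{eq_psi_drift}
\end{align}
\end{lemma}

We first deduce the theorem. Below, $\chi>0$ is small and fixed, $\delta$ is small in terms of $\chi$ and $\kappa$, and $n$ is large. The jumps of $z$ are $o(1)$, so~\eqref{eq_psi_value} applies at all the exit times that we consider.

\begin{proof}[Proof of Theorem~\ref{thm_main}(iii)]
\emph{Lower bound.} Take $\theta=1$ and $\kappa<1$. The large bracket in~\eqref{eq_psi_drift} is $-(1-\kappa)(z-1)^2+O(\delta)$, which is negative when $(z-1)^2\ge\chi$. When $(z-1)^2<\chi$, we have $\Psi\le\chi w^2$. Hence
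\[
L_ne^\Psi\le C\alpha w^2e^{\chi w^2}\qquad\text{on }\{z\le2,\;K\le k\}.
\]
Start from a set with $z=1+o(1)$, and let $\tau'\le\tau_n$ be the exit time of $z$ from $(0,2)$. At time $\tau'$ we have $\Psi\ge(\kappa/2-\chi)w^2$. Dynkin's formula at time $t\wedge\tau'\wedge S$ gives
\[
\P(\tau'\le t<S)\le(1+Cw^2\alpha t)\,e^{(2\chi-\kappa/2)w^2}.
\]
This tends to zero for $\alpha t=e^{(\kappa/2-3\chi)w^2}$. We conclude by~\eqref{eq_Slong}, letting $\kappa\to1$ and $\chi\to0$.

\emph{Upper bound.} We claim that, from every state with $K\le k$,
\begin{equation}\label{eq_trial}
\P(\tau_n\wedge S\le C_\chi/\alpha)\ge e^{-(1/2+C_4\chi)w^2},
\end{equation}
with $C_4$ independent of $\chi$. By the Markov property, this implies that $\tau_n\wedge S\le\alpha^{-1}e^{(1/2+2C_4\chi)w^2}$ with probability tending to one. The upper bound then follows from~\eqref{eq_Slong}.

We prove~\eqref{eq_trial} in four steps, joined by the strong Markov property. If $S$ occurs during a step, we count this as a success and stop. We skip a step whose target has already been reached.

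\emph{Step 1: reaching $z\le M$.} By~\eqref{eq_M}, this succeeds within time $1/\alpha$ with probability at least $1/2$.

\emph{Step 2: reaching $z\le1+\chi$.} Run the process until $z$ leaves $(1+\chi,4M)$ or $S$ occurs. Meanwhile $Y$ is positive, and $L_nY\le-\chi\alpha h/2$ by~\eqref{eq_Y}. By optional stopping, the expected duration is at most $4M/(\chi\alpha)$, and the probability of leaving through the top is at most $1/3$. So this step succeeds within time $24M/(\chi\alpha)$ with probability at least $1/2$.

\emph{Step 3: reaching $z\le\chi$.} Take $\kappa=1$ and $\theta=1+3\chi$. Run the process until $z$ leaves $(\chi,1+2\chi)$ or $S$ occurs. The large bracket in~\eqref{eq_psi_drift} is $3\chi(\theta-z)+O(\delta)\ge\chi^2$. So the stopped process $\exp\{\Psi-c_\chi\alpha w^2t\}$ is a submartingale, for some $c_\chi>0$. By~\eqref{eq_psi_value}:
\begin{itemize}
\item initially $\Psi\ge\frac32\chi^2w^2$;
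\item at an exit through the top, $\Psi\le\chi^2w^2$;
\item at all times, $\Psi\le\theta^2w^2/2$.
\end{itemize}
Let $p$ be the probability of success by time $\theta^2/(c_\chi\alpha)$. Trajectories that are not stopped by this time contribute at most $1$ to the mean of the submartingale. Hence
\[
e^{3\chi^2w^2/2}\le p\,e^{\theta^2w^2/2}+e^{\chi^2w^2}+1,
\]
and so $p\ge e^{-\theta^2w^2/2}$.

\emph{Step 4: extinction.} From $z\le\chi$, the bound~\eqref{eq_die} with $t=1/\alpha$ gives success within time $2/\alpha$ with probability at least $e^{-C\chi h\alpha}\ge e^{-C\chi w^2}$.

Multiplying the four probabilities proves~\eqref{eq_trial}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_psi}]
We have $X=O(\alpha n)$ and $1/n=o(\alpha^2)$. By~\eqref{eq_sizes},
\[
Y=(1+o(1))H,\qquad\Delta Y=O(1),\qquad Q_n(Y)=Q_n(H)+o(H).
\]
Hence $V=\frac\alpha b(z-\theta)+o(\alpha)$, and $V^2U=O_\delta(\alpha^3n)=o(w^2)$. Since $b\sigma^2\to2\gamma$, this proves~\eqref{eq_psi_value}.

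On $\{K\le k\}$ we have $K=o(\alpha n)$ and $\eta=o(1)$. Propositions~\ref{prop_drift} and~\ref{prop_correctors} then give~\eqref{eq_Y}, together with
\begin{equation}\label{eq_UY}
L_nU+Q_n(Y)=\sigma^2H+O(\delta H).
\end{equation}
From $\Delta(V^2)=2V\Delta Y/n+(\Delta Y)^2/n^2$ we obtain
\[
L_n(nV^2)=2VL_nY+o(\alpha^2H)=O(\alpha^2H),\qquad|\Delta(V^2)|\le C\alpha|\Delta Y|/n.
\]
Using $U=O_\delta(\alpha n)$ and~\eqref{eq_product}, we deduce that
\[
L_n(V^2U)=V^2L_nU+o(\alpha^2H),\qquad\Delta\Psi=2\mu V\Delta Y+o(\alpha)\big(|\Delta Y|+|\Delta U|\big).
\]
In particular, $\Delta\Psi=o(1)$ and $Q_n(\Psi)=4\mu^2V^2Q_n(Y)+o(\alpha^2H)$. By~\eqref{eq_exp},
\[
e^{-\Psi}L_ne^\Psi=2\mu VL_nY+2\mu^2V^2\big(L_nU+Q_n(Y)\big)+o(\alpha^2H).
\]
Substituting~\eqref{eq_Y}, \eqref{eq_UY} and $\mu V=\kappa\alpha(z-\theta)/\sigma^2+o(\alpha)$ gives~\eqref{eq_psi_drift}.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem_cycles}}
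Generate $G_0$ one edge at a time. At each step, take an unmatched half-edge $i$, and match it to one of the $m$ other unmatched half-edges, chosen uniformly. The cycles created by choosing $j$ correspond to the existing self-avoiding paths from the vertex of $i$ to the vertex of $j$. At most $d^\ell$ self-avoiding paths of length $\ell\ge0$ start at a given vertex. So the increments of $K$, summed over all choices of $j$, total at most
\[
\sum_{\ell\ge0}d\cdot d^\ell(2d)^{-\ell-1}=1.
\]
Thus the increment lies in $[0,1]$ and has conditional mean at most $1/m$. Since $e^x\le1+2x$ on $[0,1]$,
\[
\E\big[e^{K(G_0)}\big]\le\prod_{m\text{ odd},\;m<nd}\Big(1+\frac2m\Big)=nd+1.
\]
The chain $(G_t)$ jumps at a constant total rate, which is at most $\vv nd$. Its jump chain is stationary and independent of the jump times. A union bound over the graphs visited by time $t$ gives
\[
\P(S\le t)\le(1+\vv ndt)(nd+1)e^{-k},
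\]
which proves the lemma.\qed

\end{document}
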